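\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Gibbs measures on spatial permutations beyond convexity:\\
Classification by flow and a threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
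We study infinite-volume Gibbs measures on the permutations $\sigma$ of a
locally finite set $X\subset\R^d$, with formal energy
$\sum_x V(\sigma(x)-x)$. For $d=1$ and strictly convex, superlinear $V$, Biskup
and Richthammer showed that the extremal measures are indexed by an integer
flow. They left open the linear potential and non-convex perturbations. We
settle both cases: the classification holds whenever $V$ is a bounded
perturbation of a non-constant even convex function. We then show that linear
growth is a threshold. For $V(x)=\alpha|x|^p$ with $\alpha>0$ and $0<p<1$, and
for $V(x)=\beta\log(1+|x|)$ with $\beta>2$, the integers and the Poisson process
each carry exactly one Gibbs measure, which is the limit under every boundary
condition. In every dimension, we also prove that a Gibbs measure exists as soon
as the weights of the jumps from each point are summable.
\end{abstract}

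\tableofcontents

\section{Introduction}

Random permutations that tend to move each point a short distance appear in
Feynman's description of the Bose gas \cite{Feynman,BU,GRU}, in distance-based
models for rankings \cite{Zhong}, and as posterior laws for matching two noisy
point sets \cite{FWY}. In the basic model, a permutation $\sigma$ of a set
$X\subset\R^d$ receives the weight
\begin{equation}\label{eq:formal}
\exp\Big(-\sum_{x\in X}V(\sigma(x)-x)\Big).
\end{equation}
When $X$ is infinite, this prescribes only the conditional laws in finite
regions, and a law with these conditionals is called a Gibbs measure. Since
jumps are unbounded and bijectivity is a hard constraint, the usual theorems on
existence, and on uniqueness in one dimension, do not apply.

For $d=1$, the net number of jumps over a location is the same at all locations.
This integer is the \emph{flow}. Biskup and Richthammer \cite{BR} proved that
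there is exactly one extremal Gibbs measure for each value of the flow, and no
other, provided that $V$ is even, strictly convex, and satisfies
\begin{equation}\label{eq:BR}
\lim_{t\to\infty}\frac{V(t)+V(0)-2V((t+s)/2)}{t\log t}=\infty
\quad\text{for every } s>0.
\end{equation}
They singled out two cases beyond their method. One is the linear potential
$V(x)=\alpha|x|$ \cite[Section 2.4]{BR}. The other is a convex potential with a
non-convex perturbation that decays at infinity, for which they expected the
classification to persist \cite[Remark 2.16]{BR}. For general point sets in
dimensions $d\geq2$, they also left open the existence of a Gibbs measure
\cite[Section 1.2 and Remark 2.18]{BR}, a problem that goes back to Fichtner
\cite{Fichtner}. This leads to two questions:
\begin{enumerate}
\item For which $X$ and $V$ does a Gibbs measure exist?
\item For $d=1$, which potentials have their extremal Gibbs measures indexed by
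the flow, and what replaces this classification when it fails?
\end{enumerate}

Our starting point is an idea of Fan, Wee and Yang \cite{FWY}, who adapted the
cuts of \cite{BR} to Bayesian inference of a planted matching. They measure the
boundary of a matching in sorted ranks, aligned according to the flow. The
matches that cross such a boundary in the two directions are equal in number, so
re-sorting them empties it. If they are short, this has a bounded cost whatever
the shape of $V$. Two independent samples therefore share empty boundaries as
soon as most boundaries are crossed only by short matches. We combine this idea
with new a priori estimates that hold for all Gibbs measures, and at linear or
slower growth.

\subsection{Summary of results}

\paragraph{Existence.} For every even $V$ and every point set in any dimension,
we show that under the identity boundary condition a jump from $x$ to $y$ has
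probability at most $\sqrt2\,e^{V(0)-V(y-x)}$. A Gibbs measure thus exists
whenever $\sum_y e^{-V(y-x)}<\infty$ for each $x$ (Theorem \ref{thm:exist}).
This gives an answer to Question 1 that involves no restriction on temperature
or density.

\paragraph{Convex growth.} Let $d=1$, and let $V$ differ from a non-constant
even convex function by a bounded amount. We prove the full classification of
\cite{BR}, including the count of infinite cycles and the convergence of
finite-volume measures, for all the point sets that they allow (Theorem
\ref{thm:convex}). Neither strict convexity nor \eqref{eq:BR} is needed. This
resolves both one-dimensional cases above.

\paragraph{Concave growth.} Below linear growth, the answer to Question 2
changes. A flow imposed at the boundary of a large region passes over the bulk
in long jumps and leaves no trace in the limit. For a class of potentials that
contains $\alpha|x|^p$ with $0<p<1$ and $\beta\log(1+|x|)$ with $\beta>2$, we
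prove that there is exactly one Gibbs measure (Theorem \ref{thm:concave}).
Uniqueness is among all Gibbs measures, with no assumption of shift invariance,
finite flow or finite cycles. Together, the two theorems classify the Gibbs
measures of $V(x)=\alpha|x|^p$ for all $\alpha,p>0$.

\medskip
Our results leave the following cases open:
\begin{itemize}
\item For $V(x)=\beta\log(1+|x|)$ with $1<\beta\leq2$, and for sublinear
potentials on $\Z^d$ with $d\geq2$ outside the explicit range of Theorem
\ref{thm:concave}(c), we prove existence but not uniqueness.
\item For $V(x)=\alpha|x|+\beta\log(1+|x|)$ on $\Z$, we show that every flow
occurs when $\beta=0$, and that only flow 0 occurs when $\beta$ is large. We do
not determine which flows occur in between.
\end{itemize}

\subsection{Related work}

\paragraph{Infinite-volume Gibbs measures on permutations.}
Existence was proved at low density or for strong potentials in \cite{Fichtner},
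and for jumps of bounded range in \cite{BU}. Betz \cite{Betz} treated regular
lattices with periodic boundary conditions, assuming
$\sum_x e^{-\delta V(x)}<\infty$ for some $\delta\in(0,1)$. In perturbative
regimes, existence and uniqueness among measures with finite cycles were shown
for $\Z^d$ in \cite{AFGL}, and random point sets were studied in \cite{AFF}. To
our knowledge, \cite{BR} is the only earlier classification of all Gibbs
measures for \eqref{eq:formal}. A related picture for the Mallows model, whose
energy counts inversions, appears in \cite{GO}. The work \cite{FWY} allows
non-convex potentials that grow at least like $|x|^{1+\delta}$. It identifies
the limit of a particular sequence of posterior laws, and does not address the
classification of Gibbs measures.

\paragraph{Finite-volume models and dimers.}
For the linear potential in a finite box, the band structure was studied in
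\cite{FM} and the cycles in \cite{Zhong}. Localization of cycles on finite
intervals was recently studied in \cite{DH}, and long-range order for lattice
permutations with general weights in \cite{KTW}. We view permutations as dimer
configurations and exchange edges along alternating paths. This is a classical
device for monomer--dimer systems \cite{HL,vdB}.

\section{Main results}

\subsection{Model}

Let $X\subset\R^d$ be infinite and locally finite. Let $V:\R^d\to\R$ be even,
normalized so that $V(0)=0$, and set $w(x,y)=e^{-V(y-x)}$. Let $\Omega$ be the
set of permutations of $X$. We write $x\to y$ for the event $\sigma(x)=y$, and
call such a pair a \emph{jump}. An event or function is \emph{local} if it
depends on $(\sigma(x),\sigma^{-1}(x))$ for finitely many $x$. We give $\Omega$
the topology generated by the local events. It is then a closed subset of the
product of discrete spaces $(X\times X)^X$.

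For finite $A,B\subset X$ of equal size, define
\[
Z(A,B)=\sum_{\text{bijections }\sigma:A\to B}\ \prod_{x\in A}w(x,\sigma(x)),
\qquad Z(\varnothing,\varnothing)=1.
\]
Let $P_{A,B}$ be the law on bijections that is proportional to these summands,
and write $P_S=P_{S,S}$.

\begin{definition}
For finite $\Lambda\subset X$ and $\eta\in\Omega$, set
$A=\Lambda\cap\eta^{-1}(\Lambda)$. Let $\gamma_\Lambda(\,\cdot\mid\eta)$ be the
law of the permutation that agrees with $\eta$ outside $A$ and is drawn from
$P_{A,\eta(A)}$ on $A$. A probability measure $\mu$ on $\Omega$ is a
\emph{Gibbs measure} if $\mu=\int\gamma_\Lambda(\,\cdot\mid\eta)\,\mu(d\eta)$
for all finite $\Lambda$.
\end{definition}

This is the definition of \cite{BR}: the jumps with both endpoints in $\Lambda$
are resampled and the others are frozen. We write $\Lambda\uparrow X$ for a
limit along any increasing sequence of finite sets with union $X$. We will use
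the following standard properties.

\begin{proposition}\label{prop:basic}
\beg{enumerate}[(a)]
\item Any weak limit point of $\gamma_\Lambda(\,\cdot\mid\eta)$ as
$\Lambda\uparrow X$ is a Gibbs measure.
\item A Gibbs measure remains Gibbs when conditioned on an event of positive
probability that is invariant under changing finitely many jumps.
\item Under a Gibbs measure, given $\sigma(A)=B$ and the values of $\sigma$
outside the finite set $A$, the restriction $\sigma|_A$ has law $P_{A,B}$.
\end{enumerate}
\end{proposition}

Our first theorem holds in every dimension. We identify $P_S$ with
$\gamma_S(\,\cdot\mid\mathrm{id})$.

\begin{theorem}\label{thm:exist}
For every finite $S\subset X$ and all $x,y\in S$,
\[P_S(x\to y)\leq\sqrt2\,w(x,y).\]
If $\sum_{y\in X}w(x,y)<\infty$ for each $x\in X$, then the measures $P_S$ form
a tight family on $\Omega$, and a Gibbs measure exists.
\end{theorem}

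\subsection{Results for convex growth}

Let $d=1$ and let $X$ be unbounded above and below. List its points as
$\cdots<x_{-1}<x_0<x_1<\cdots$, and identify $\sigma$ with the induced
permutation of the ranks. For $b\in\Z$, set
\[
F_b^+=\#\{i\leq b:\sigma(i)>b\},\qquad F_b^-=\#\{i>b:\sigma(i)\leq b\}.
\]
The \emph{flow} is $F(\sigma)=F_b^+-F_b^-$ if both numbers are finite, and
$F(\sigma)=\infty$ otherwise. It does not depend on $b$
\cite[Lemma 2.1]{BR}, and hence is invariant under changing finitely many jumps.

\begin{assumption}\label{ass:convex}
In dimension $d=1$:
\begin{enumerate}[(i)]
\item (Potential.) There is a non-constant even convex $V_0:\R\to\R$ with
$\sup|V-V_0|<\infty$.
\item (Point set.) For each integer $m\geq0$, there are a constant $C_m$ and a
set of ranks $b$, unbounded above and below, for which
\begin{equation}\label{eq:regular}
\#\{x\in X:\dist(x,[x_{b-m},x_{b+m}])\leq t\}\leq C_m(1+t)
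\quad\text{for all }t\geq0.
\end{equation}
\end{enumerate}
\end{assumption}

Condition (i) covers $V(x)=\alpha|x|$, and every locally bounded even potential
that tends to infinity and is convex for large $x$. Condition (ii) follows from
the hypotheses (X$n$) of \cite{BR}, which ask for ranks where the nearby
spacings are bounded above and below and the number of points within distance
$t$ is $O(t)$. It therefore holds for $\Z$. It also holds for almost every
sample of a simple point process with positive finite intensity that is
stationary and ergodic under the unit shift \cite[Lemma 2.8]{BR}.

\begin{theorem}\label{thm:convex}
Under Assumption \ref{ass:convex}, there is exactly one Gibbs measure $\mu_n$
with $\mu_n(F=n)=1$ for each $n\in\Z$. Moreover:
\begin{enumerate}[(a)]
\item The Gibbs measures are precisely the mixtures $\sum_{n\in\Z}p_n\mu_n$.
\item Under $\mu_n$, there are almost surely exactly $|n|$ infinite cycles.
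\item If $F(\eta)=n$, then $\gamma_\Lambda(\,\cdot\mid\eta)\to\mu_n$ weakly as
$\Lambda\uparrow X$.
\end{enumerate}
\end{theorem}

The statements about a single flow $n$ use \eqref{eq:regular} only for $m=|n|$.

\subsection{Results for concave growth}

\begin{assumption}\label{ass:concave}
There is a concave non-decreasing $V_0:[0,\infty)\to[0,\infty)$ with $V_0(0)=0$
and $\sup_x|V(x)-V_0(|x|)|<\infty$.
\end{assumption}

The relevant quantity is the weight of two jumps of length $t$ relative to one
jump of length $2t$,
\[\psi(t)=e^{V_0(2t)-2V_0(t)}.\]
This function is non-increasing, and $e^{-V_0}\leq\psi\leq1$. Our main examples
are
\begin{align}
V_0(t)&=\alpha t^p, & \psi(t)&=e^{-\alpha(2-2^p)t^p}, &&\alpha>0,\ 0<p<1,
\label{eq:power}\\
V_0(t)&=\beta\log(1+t), & \psi(t)&=\Big(\frac{1+2t}{(1+t)^2}\Big)^\beta,
&&\beta>2.\label{eq:log}
\end{align}

\begin{theorem}\label{thm:concave}
Suppose that Assumption \ref{ass:concave} and one of the following hold:
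\begin{enumerate}[(a)]
\item $X=\Z$, $V_0(t)=o(t)$, and
$\sum_{k\geq1}\big(\psi(k)+ke^{-V_0(k)}\big)<\infty$.
\item $X$ is a homogeneous Poisson process on $\R$, and $V_0$ is given by
\eqref{eq:power} or \eqref{eq:log}.
\item $X=\Z^d$, $V(x)=V_0(|x|)$, and $\sum_{v\in\Z^d\setminus\{0\}}\psi(|v|)<1/2$.
\end{enumerate}
Then, for almost every $X$ in case (b), there is exactly one Gibbs measure
$\mu$, and $\gamma_\Lambda(\,\cdot\mid\eta)\to\mu$ weakly as $\Lambda\uparrow X$
for every $\eta\in\Omega$. In cases (a) and (b), $\mu$-almost every permutation
has flow 0 and only finite cycles.
\end{theorem}

Both \eqref{eq:power} and \eqref{eq:log} satisfy (a). We obtain the following
description of the power potentials.

\begin{corollary}
Let $X$ be $\Z$ or a typical sample of a homogeneous Poisson process on $\R$,
and let $V(x)=\alpha|x|^p$ with $\alpha,p>0$. If $p\geq1$, the extremal Gibbs
measures are in bijection with $\Z$ through the flow. If $p<1$, the Gibbs
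measure is unique.
\end{corollary}

Case (c) applies in every dimension to \eqref{eq:power} with $\alpha$ large. It
also applies to $V(x)=\alpha|x|+\beta\log(1+|x|)$ for any $\alpha\geq0$ once
$\beta$ is large, because a linear term does not affect $\psi$. Hence the
bounded error in Assumption \ref{ass:convex}(i) cannot be relaxed to an error of
logarithmic order.

\section{Proof overview for Theorems \ref{thm:convex} and \ref{thm:concave}}

\paragraph{Cuts in aligned ranks.}
For a permutation of flow $n$, we pass to $\pi(i)=\sigma(i)-n$. The jumps of
$\pi$ across a rank $b$ form the boundary variable of \cite{FWY}. The same
number $D_b$ of them go in each direction, and we call $b$ a cut if $D_b=0$.
Under Assumption \ref{ass:convex}, we carry out the re-sorting one pair of jumps
at a time. When $D_b=k$, there are $k^2$ ways to uncross two opposite jumps,
while all the ways to reverse this move have bounded total weight. At the ranks
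that satisfy \eqref{eq:regular}, this gives
\[k^2\mu(D_b=k)\leq\theta\,\mu(D_b=k-1)\]
for every Gibbs measure $\mu$ of flow $n$. Cuts thus have probability at least
$e^{-\theta}$, and this suffices for uniqueness at flow $n$.

\paragraph{Locality of jumps.}
The swaps above go back to \cite{BR}, where a long jump is removed by a swap
that lowers the energy by a large amount. For the linear potential, splitting a
long jump need not lower the energy at all. We use instead that it can be split
in many places, and that few jumps of the result could have been produced in
this way. A jump across two such ranks $a<b$ then has probability $O(1/(b-a))$.
This prevents flow from being lost in the limit.

\paragraph{Correlation decay.}
For concave growth, uncrossing may have an unbounded cost. We study instead
$G_S(x,y)=P_S(x\to y)/w(x,y)$. An exchange along an alternating path gives, for
$d=1$,
\[
G_S(x,y)^2\leq2\,P_S^{\otimes2}(\text{the two samples have no common cut
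between $x$ and $y$}).
\]
In particular $G_S\leq\sqrt2$, so most ranks are crossed only by short jumps.
This takes the place of the mean potential bound of \cite{FWY}. On $\Z$, their
re-sorting argument then shows that the right side tends to 0 with $|x-y|$. An
inequality of Simon--Lieb type improves this to $G_S(x,y)\leq Cw(x,y)$.

\paragraph{Removing the boundary condition.}
We superpose a sample from $P_S$ on a sample with an arbitrary boundary
condition. The boundary can influence the jump from $x$ only through an
alternating path that joins two points $v,z\notin S$ by way of $x$. By the
preceding bound, such paths have weight $O(w(x,v)w(x,z))$. We replace the path
by the single jump $v\to z$, which by concavity is much more likely. Since $v$
has only one image and $z$ only one preimage, the total influence is
$O(\sum_{v\notin S}\psi(|v-x|))$, whatever the boundary condition.

\appendix

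\section{Proofs of Proposition \ref{prop:basic} and Theorem \ref{thm:exist}}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
For a local event $E$, the function $\eta\mapsto\gamma_\Lambda(E\mid\eta)$ is
local, hence continuous. The product form of the weights gives
$\gamma_{\Lambda'}\gamma_\Lambda=\gamma_{\Lambda'}$ for
$\Lambda\subset\Lambda'$, and (a) follows by letting $\Lambda'\uparrow X$. If
$E$ is invariant as in (b), then
$\gamma_\Lambda(E\cap E'\mid\eta)=\1_E(\eta)\gamma_\Lambda(E'\mid\eta)$ for all
events $E'$, which gives (b). Finally, by the product form, (c) holds under each
$\gamma_\Lambda(\,\cdot\mid\eta)$ with $\Lambda\supset A\cup B$, and hence under
their mixture.
\end{proof}

We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$. Since $V$
is even, $Z(A,B)=Z(B,A)$. We regard a bijection $A\to B$ as a perfect matching
between a set of \emph{rows} $A$ and a separate set of \emph{columns} $B$.

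\begin{lemma}\label{lem:exchange}
Let $|A|=|B|$, $|A'|=|B'|$ and $x\in A'\setminus A$. Then
\begin{align*}
Z(A,B)Z(A',B')&\leq\sum_{y\in B'\setminus B}Z(A+x,B+y)\,Z(A'-x,B'-y)\\
&\qquad+\sum_{v\in A\setminus A'}Z(A+x-v,B)\,Z(A'-x+v,B').
\end{align*}
The same holds with the roles of rows and columns interchanged.
\end{lemma}
\begin{proof}
Superpose matchings $\sigma:A\to B$ and $\sigma':A'\to B'$. Every vertex has
degree at most 2, and row $x$ has degree 1. Its component is therefore a path,
which alternately follows $\sigma'$ from a row to a column and $\sigma$ from a
column to a row. The path ends at a column $y\in B'\setminus B$ or at a row
$v\in A\setminus A'$. Move each of its edges to the other matching. The new pair
has the same product of weights, and is counted by the term indexed by $y$ or
$v$. The superposition is unchanged, so the path can be recovered and the map is
injective.
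\end{proof}

For $x\in A$ and $y\in B$, define
\[
G_{A,B}(x,y)=\frac{Z(A-x,B-y)}{Z(A,B)}=\frac{P_{A,B}(x\to y)}{w(x,y)},
\qquad G_S=G_{S,S}.
\]
Note that $G_S(x,x)\leq1$. For two permutations of $S$, let $x\leftrightarrow y$
be the event that $x$ and $y$ are connected in the undirected graph on $S$
formed by the jumps of both.

\begin{lemma}\label{lem:two}
For distinct $x,y\in S$, we have
$G_S(x,y)^2\leq2\,P_S^{\otimes2}(x\leftrightarrow y)$.
\end{lemma}
\begin{proof}
Apply the injection of Lemma \ref{lem:exchange} with $(A,B)=(S-x,S-y)$ and
$(A',B')=(S-y,S-x)$. By symmetry, its domain has total weight
$G_S(x,y)^2Z(S,S)^2$. The path from row $x$ ends at column $y$ or at row $y$. In
the first case the image consists of permutations of $S$ and of $S-x-y$. In the
second it consists of permutations of $S-y$ and of $S-x$. In either case, extend
both to $S$ by fixed points, which have weight 1. The resulting pair contains
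the path, so it belongs to $\{x\leftrightarrow y\}$. Each case thus contributes
at most $Z(S,S)^2P_S^{\otimes2}(x\leftrightarrow y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Lemma \ref{lem:two} gives $G_S\leq\sqrt2$, which is the first claim. Under the
summability condition, the laws of $\sigma(x)$ and $\sigma^{-1}(x)$ are then
tight uniformly in $S$, for each $x$. As $\Omega$ is closed in $(X\times X)^X$,
the family $P_S$ is tight on $\Omega$. Its limit points as $S\uparrow X$ are
Gibbs by Proposition \ref{prop:basic}(a).
\end{proof}

\section{Proofs for convex growth}

Assumption \ref{ass:convex} is in force throughout this section.

\subsection{Uncrossing and finiteness of the flow}

\begin{lemma}\label{lem:uncross}
There are $C_0,c_0>0$ such that for all $x<x'$ and $y<y'$,
\begin{equation}\label{eq:ratio}
\frac{w(x,y')w(x',y)}{w(x,y)w(x',y')}\leq C_0e^{-c_0h},
\qquad h=\big(\min(x',y')-\max(x,y)\big)_+.
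\end{equation}
\end{lemma}
\begin{proof}
Assign to the rectangle $[x,x']\times[y,y']$ the value
\[V_0(y'-x)+V_0(y-x')-V_0(y-x)-V_0(y'-x').\]
The last two arguments lie between the first two and have the same sum, so this
value is non-negative by convexity. It is additive when a rectangle is split in
two, and hence monotone under inclusion. If $h>0$, the rectangle contains the
square $[u,u+h]^2$ with $u=\max(x,y)$, whose value is $2V_0(h)-2V_0(0)$. As
$V_0$ is even, convex and non-constant, this is at least $c_0h-C$ for some
$c_0,C>0$. Replacing $V_0$ by $V$ changes the value by at most $4\sup|V-V_0|$.
\end{proof}

To \emph{uncross} the jumps $x\to y'$ and $x'\to y$ is to replace them by
$x\to y$ and $x'\to y'$. Let $E$ be an event on which the first two jumps are
present. By Proposition \ref{prop:basic}(c), its probability under a Gibbs
measure equals the ratio in \eqref{eq:ratio} times the probability of its image
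under uncrossing. The same holds under $\gamma_\Lambda(\,\cdot\mid\eta)$ if the
four points belong to $\Lambda$.

\begin{lemma}\label{lem:finite}
Under every Gibbs measure $\mu$, the flow is almost surely finite.
\end{lemma}
\begin{proof}
Fix $x,y\in X$, and let $N$ be the number of jumps $u\to v$ with
$(u-x)(v-y)<0$. For each such pair $(u,v)$, uncrossing gives
\[\mu(x\to y,\ u\to v)\leq C_0\,\mu(x\to v,\ u\to y).\]
The events on the right are disjoint for different $(u,v)$. Hence
$\E_\mu[N\1\{x\to y\}]\leq C_0$, and $N<\infty$ almost surely on
$\{x\to y\}$. By local finiteness, all but finitely many of the jumps counted by
$F_0^+$ and $F_0^-$ have one endpoint below $\min(x,y)$ and the other above
$\max(x,y)$. Each of these is counted by $N$. Taking the union over $y$ proves
the lemma.
\end{proof}

\subsection{Cuts and locality of the Gibbs measure}

Fix $n\in\Z$, and let $\cG_n$ be the set of Gibbs measures with $F=n$ almost
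surely. For $\sigma$ of flow $n$, set $\pi(i)=\sigma(i)-n$, so that $\pi(i)=j$
denotes the jump $x_i\to x_{j+n}$. This jump \emph{crosses} $b$ if exactly one
of $i,j$ is at most $b$. The difference
\[\#\{i\leq b:\sigma(i)>b'\}-\#\{i>b:\sigma(i)\leq b'\}\]
equals $n$ at $b'=b$, and decreases by 1 when $b'$ increases by 1. It thus
vanishes at $b'=b+n$, and we may define
\[D_b=\#\{i\leq b:\pi(i)>b\}=\#\{i>b:\pi(i)\leq b\}<\infty.\]
We call $b$ a \emph{cut} if $D_b=0$. We call $b$ \emph{regular} if it satisfies
\eqref{eq:regular} with $m=|n|$.

\begin{lemma}\label{lem:cut}
There is a constant $\theta>0$ with the following property. Let $b$ be regular,
and let $Q$ be one of:
\begin{enumerate}[(i)]
\item a measure in $\cG_n$;
\item a measure in $\cG_n$ conditioned on a cut at a given rank $a<b$;
\item $\gamma_\Lambda(\,\cdot\mid\eta)$, where $F(\eta)=n$ and $\Lambda$
contains the endpoints of all jumps of $\eta$ that cross $b$.
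\end{enumerate}
Then $Q(D_b=0)\geq e^{-\theta}$ and $\E_Q[D_b^2]\leq\theta$.
\end{lemma}
\begin{proof}
For $k\geq1$, counting pairs of opposite jumps gives
\[
k^2Q(D_b=k)=\sum_{i,j\leq b}\ \sum_{i',j'>b}
Q\big(D_b=k,\ \pi(i)=j',\ \pi(i')=j\big).
\]
We uncross the two jumps in each non-zero term, which lowers $D_b$ by 1. In case
(ii), all four indices exceed $a$, so the cut at $a$ is preserved. In case
(iii), no frozen jump crosses $b$, so all four points belong to $\Lambda$.

Let $J=[x_{b-|n|},x_{b+|n|}]$, $u=\max(x_i,x_{j+n})$ and
$v=\min(x_{i'},x_{j'+n})$. Since $u\leq\max J$ and $v\geq\min J$, we have
$(v-u)_+\geq\dist(u,J)+\dist(v,J)$. Lemma \ref{lem:uncross} then yields
\[
k^2Q(D_b=k)\leq C_0\sum_{i,j\leq b}\ \sum_{i',j'>b}
e^{-c_0\dist(u,J)}e^{-c_0\dist(v,J)}\,
Q\big(D_b=k-1,\ \pi(i)=j,\ \pi(i')=j'\big).
\]
Here $u$ is an endpoint of the jump $\pi(i)=j$, and $v$ is an endpoint of the
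jump $\pi(i')=j'$. In any permutation, a point is an endpoint of at most two
jumps. Therefore
\[
k^2Q(D_b=k)\leq4C_0\Big(\sum_{x\in X}e^{-c_0\dist(x,J)}\Big)^2Q(D_b=k-1)
\leq\theta\,Q(D_b=k-1),
\]
where \eqref{eq:regular} allows the same $\theta$ for all regular $b$. Summing
over $k$ gives $\E_Q[D_b^2]\leq\theta$. Iterating gives
$Q(D_b=k)\leq\theta^k(k!)^{-2}Q(D_b=0)$, and hence
$1\leq e^\theta Q(D_b=0)$.
\end{proof}

\begin{lemma}\label{lem:tight}
If $F(\eta)=n$, then $\gamma_\Lambda(\,\cdot\mid\eta)$ is tight as
$\Lambda\uparrow X$, and all its limit points lie in $\cG_n$.
\end{lemma}
\begin{proof}
For regular $a<b$, let $E_{a,b}$ be the event that some jump crosses both $a$
and $b$. Take $\Lambda$ large enough to contain the endpoints of the finitely
many jumps of $\eta$ that cross $a$ or $b$ or start at a rank in $(a,b]$, and
let $Q=\gamma_\Lambda(\,\cdot\mid\eta)$. We claim that
\begin{equation}\label{eq:long}
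Q(E_{a,b})\leq\frac{2(C_0+2)\theta}{b-a}.
\end{equation}

Let $E^+$ be the event that $\pi(i)>b$ for some $i\leq a$. At least
$b-a-D_a-D_b$ indices $k\in(a,b]$ have $\pi(k)\in(a,b]$. Uncrossing each of
these jumps with the long one,
\begin{align*}
\E_Q\big[(b-a-D_a-D_b)\1_{E^+}\big]
&\leq\sum_{i\leq a,\,j>b}\ \sum_{k,l\in(a,b]}Q\big(\pi(i)=j,\ \pi(k)=l\big)\\
&\leq C_0\sum_{i\leq a,\,j>b}\ \sum_{k,l\in(a,b]}Q\big(\pi(i)=l,\ \pi(k)=j\big)
\leq C_0\,\E_Q[D_aD_b].
\end{align*}
By Lemma \ref{lem:cut}, each of $\E_Q[D_a]$, $\E_Q[D_b]$ and $\E_Q[D_aD_b]$ is
at most $\theta$. Thus $(b-a)Q(E^+)\leq(C_0+2)\theta$. A jump from $i>b$ to
$\pi(i)\leq a$ is treated in the same way, since uncrossing it gives one
leftward jump across $b$ and one across $a$. This proves \eqref{eq:long}.

Now choose regular ranks $a'<a<b<b'$. Outside $E_{a',a}\cup E_{b,b'}$, every
$i\in(a,b]$ has $\pi(i),\pi^{-1}(i)\in(a',b']$. The interval $(a,b]$ can be
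chosen to contain any given $i$, and then $a-a'$ and $b'-b$ can be made
arbitrarily large. So \eqref{eq:long} gives tightness.

Finally, choose regular ranks $a<b<b'$, and define $\pi=\sigma-n$ for all
$\sigma\in\Omega$. Let $\mathcal C$ be the set of permutations for which all
jumps of $\pi$ across $b$ have both indices in $(a,b']$, and equally many of
them go in each direction. This set is closed and is contained in $\{F=n\}$. It
contains every permutation of flow $n$ outside $E_{a,b}\cup E_{b,b'}$. By
\eqref{eq:long} and the portmanteau theorem, any limit point $\mu$ satisfies
\[\mu(F=n)\geq1-2(C_0+2)\theta\Big(\frac1{b-a}+\frac1{b'-b}\Big).\]
Let $a\to-\infty$ and $b'\to\infty$, and apply Proposition \ref{prop:basic}(a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:convex}}

We deduce uniqueness from a uniform comparison of measures, as is standard in
one dimension \cite{BLP}.

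\begin{proof}
For regular $a<b$ with $b-a>|n|$, let $Q_{a,b}$ be the law under which
$\pi(i)=i$ outside $(a,b]$, and $\pi$ permutes $(a,b]$ with probability
proportional to $\prod_{a<i\leq b}w(x_i,x_{\pi(i)+n})$. This is
$\gamma_\Lambda(\,\cdot\mid\eta)$ for the shift $\eta(x_i)=x_{i+n}$ and
$\Lambda=\{x_i,x_{i+n}:a<i\leq b\}$. By Lemma \ref{lem:tight}, there are regular
ranks $a_k\downarrow-\infty$ and $b_k\uparrow\infty$ along which $Q_{a_k,b_k}$
converges to some $\mu_n\in\cG_n$.

Let $\mu\in\cG_n$. Cases (i) and (ii) of Lemma \ref{lem:cut} give
\begin{equation}\label{eq:twocuts}
\mu(D_{a_k}=D_{b_k}=0)\geq\eps:=e^{-2\theta}.
\end{equation}
Given these two cuts, the restriction of $\pi$ to $(a_k,b_k]$ has the same law
as under $Q_{a_k,b_k}$, by Proposition \ref{prop:basic}(c). Letting
$k\to\infty$, we get $\mu(E)\geq\eps\mu_n(E)$ for all local events $E$, and then
for all events by the monotone class theorem. Hence
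$(\mu-\eps\mu_n)/(1-\eps)$ is a probability measure, and it belongs to $\cG_n$.
Applying the same bound to it and iterating, we obtain
$\mu\geq(1-(1-\eps)^j)\mu_n$ for all $j$. Thus $\cG_n=\{\mu_n\}$.

Part (c) now follows from Lemma \ref{lem:tight}. For (a), mixtures of Gibbs
measures are Gibbs. Conversely, by Lemma \ref{lem:finite} and Proposition
\ref{prop:basic}(b), conditioning on $F$ decomposes any Gibbs measure into the
measures $\mu_n$.

For (b), let $E$ be the event that $F=n$ and the cuts are unbounded above and
below. By \eqref{eq:twocuts} and Fatou's lemma, $\mu_n(E)\geq\eps$. This event
is invariant under changing finitely many jumps. If $\mu_n(E)<1$, then
$\mu_n(\,\cdot\mid E^c)$ would be a second element of $\cG_n$. So $\mu_n(E)=1$.

Suppose that $E$ holds and $n\geq0$. At a cut $b$, the permutation $\sigma$ maps
the ranks above $b$ onto those above $b+n$, so $F_b^-=0$ and $F_b^+=n$. No cycle
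can pass a cut leftwards. An infinite cycle therefore tends to $+\infty$
forwards and to $-\infty$ backwards, and contributes exactly 1 to $F_b^+$. A
finite cycle contributes 0. So there are exactly $n$ infinite cycles. For $n<0$,
a cut has $F_b^+=0$ and $F_b^-=|n|$, and the argument is symmetric.
\end{proof}

\section{Proofs for concave growth}

Assumption \ref{ass:concave} is in force throughout this section. Write
$w_0(x,y)=e^{-V_0(|x-y|)}$, and fix $C_1\geq1$ with
$w_0/C_1\leq w\leq C_1w_0$. For $0\leq s\leq t$, concavity gives
$V_0(s+t)-V_0(t)\leq V_0(2s)-V_0(s)$. With the triangle inequality, this implies
\begin{equation}\label{eq:triangle}
w_0(x,u)\,w_0(u,y)\leq\psi\big(\min(|x-u|,|u-y|)\big)\,w_0(x,y).
\end{equation}
For a non-empty finite set $S\subset X$, let $M(S)$ be the smallest $M\geq1$
such that $G_S\leq Mw_0$ on $S\times S$, and let
$\Psi(S)=\sup_{a\in\R^d}\sum_{u\in S}\psi(|u-a|)\geq1$. Then for all $x,y$,
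\begin{equation}\label{eq:conv}
\sum_{u\in S}w_0(x,u)\,w_0(u,y)\leq2\Psi(S)\,w_0(x,y).
\end{equation}
For $x\in S$ and $v\in X\setminus S$, expanding in the image of $v$, we define
\begin{equation}\label{eq:K}
K_S(x,v)=\frac{Z(S-x+v,S)}{Z(S,S)}=\sum_{u\in S}G_S(x,u)\,w(u,v).
\end{equation}

\subsection{Comparison of boundary conditions}

A \emph{cylinder} is an event that prescribes a bijection from a finite set
$A_0$ onto a finite set $B_0$. These sets may be empty.

\begin{lemma}\label{lem:compare}
Let $E$ be a cylinder with $A_0\cup B_0\subset S$, let $x\in S\setminus A_0$,
and let $A,B\supset S$ be finite subsets of $X$ of equal size. The total
variation distance between the laws of $\sigma(x)$ under
$P_{A,B}(\,\cdot\mid E)$ and $P_S(\,\cdot\mid E)$ is at most
$C\,P_S(E)^{-2}\,\delta_S(x)$, where $C$ depends only on $C_1$ and
\[\delta_S(x)=M(S)^2\,\Psi(S)^3\sum_{v\in X\setminus S}\psi(|v-x|).\]
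\end{lemma}
\begin{proof}
Set $\bar A=A\setminus A_0$, $\bar B=B\setminus B_0$, $A'=S\setminus A_0$ and
$B'=S\setminus B_0$. The two conditional laws are $P=P_{\bar A,\bar B}$ and
$P'=P_{A',B'}$. Write $G=G_{\bar A,\bar B}$ and $q=P_S(E)$. Multiplying
numerator and denominator by the weights of the prescribed jumps shows that, for
$y\in B'$ and $v,z\notin S$,
\[
\frac{Z(A'-x+v,B')}{Z(A',B')}\leq\frac{K_S(x,v)}{q},\qquad
\frac{Z(A',B'-y+z)}{Z(A',B')}\leq\frac{K_S(y,z)}{q}.
\]

For $y\in\bar B$, apply Lemma \ref{lem:exchange} at row $x$ to the pairs
$(\bar A-x,\bar B-y)$ and $(A',B')$. Its first sum consists of the single term
$y$ if $y\in B'$, and is empty otherwise. After normalizing, we obtain
\begin{equation}\label{eq:first}
P(x\to y)\leq P'(x\to y)+\frac{w(x,y)}{q}\sum_{v\in A\setminus S}K_S(x,v)\,G(v,y).
\end{equation}
For $y\in B'$ and $v\in A\setminus S$, apply the lemma again, now at column $y$,
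to $(\bar A-v,\bar B-y)$ and $(A',B')$. Since $A'\subset\bar A-v$, the first sum
is empty, and
\begin{equation}\label{eq:second}
G(v,y)\leq\frac1q\sum_{z\in B\setminus S}K_S(y,z)\,G(v,z).
\end{equation}
The total variation distance is $\sum_y(P(x\to y)-P'(x\to y))_+$. By
\eqref{eq:first} and \eqref{eq:second}, it is at most
\[
\frac1{q^2}\sum_{v\in A\setminus S}\ \sum_{z\in B\setminus S}
K_S(x,v)\Big[w(x,z)+\sum_{y\in S}w(x,y)K_S(y,z)\Big]\frac{P(v\to z)}{w(v,z)}.
\]
By \eqref{eq:conv} and \eqref{eq:K}, we have $K_S\leq CM(S)\Psi(S)\,w_0$, and
the bracket is at most $CM(S)\Psi(S)^2w_0(x,z)$. By \eqref{eq:triangle},
\[
\frac{w_0(x,v)\,w_0(x,z)}{w(v,z)}\leq C_1\big(\psi(|v-x|)+\psi(|z-x|)\big).
\]
The lemma follows because the matrix $P(v\to z)$ has row and column sums at most
1.
\end{proof}

\subsection{Correlation decay}

It remains to bound $M(S)$. Let $x\in T\subset S$ and $y\in S\setminus T$. Lemma
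\ref{lem:exchange}, applied at row $x$ to $(S-x,S-y)$ and $(T,T)$, gives
\begin{equation}\label{eq:SL}
G_S(x,y)\leq\sum_{v\in S\setminus T}K_T(x,v)\,G_S(v,y).
\end{equation}
This is an analogue of the Simon--Lieb inequality \cite{Simon,Lieb}.

In the rest of this subsection $d=1$. For an integer $r\geq1$, we say that $S$
is \emph{$r$-screened} if each $x\in S$ belongs to a set
$T_x\subset S\cap[x-r,x+r]$ with
\[\sum_{v\in S\setminus T_x}K_{T_x}(x,v)\leq\frac18.\]
The next lemma shows that $G_S$ is then comparable to the weight of a single
jump. Arguments of this kind are known for long-range spin and percolation
models; see \cite{Aoun}.

\begin{lemma}\label{lem:iterate}
Let $S$ be $r$-screened, with at most $\Delta$ points in any closed unit
interval. Set $H=3C_1r\Delta e^{V_0(r)}$, and let the integers $L\geq r$ and
$L'>2L$ satisfy
\begin{equation}\label{eq:scales}
16H\Delta\sum_{k\geq L}\psi(k)\leq1,\qquad V_0(L')-V_0(L'-L)\leq\log2.
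\end{equation}
Then $M(S)\leq\max\big(\sqrt2\,e^{V_0(L')},\,12HL\Delta\big)$.
\end{lemma}
\begin{proof}
Write $M=M(S)$. If $|x-y|<L'$, then
$G_S(x,y)\leq\sqrt2\leq\sqrt2\,e^{V_0(L')}w_0(x,y)$.

Suppose that $|x-y|\geq L'$, and apply \eqref{eq:SL} with $T=T_x$. We have
$|T|\leq2r\Delta$ and $G_T\leq\sqrt2$, and \eqref{eq:triangle} gives
$w_0(u,v)\leq e^{V_0(r)}w_0(x,v)$ for $u\in T$. Hence $K_T(x,v)\leq Hw_0(x,v)$.
We split the sum in \eqref{eq:SL} into three parts.
\begin{itemize}
\item If $|v-x|\leq L$, then $w_0(v,y)\leq2w_0(x,y)$ by \eqref{eq:scales} and
concavity. As $S$ is $r$-screened, these terms contribute at most
$\frac14Mw_0(x,y)$.
\item If $|v-y|\leq L$, then likewise $K_T(x,v)\leq2Hw_0(x,y)$. There are at
most $2L\Delta$ such terms and $G_S\leq\sqrt2$, so they contribute at most
$6HL\Delta\,w_0(x,y)$.
\item By \eqref{eq:triangle} and \eqref{eq:scales}, the remaining terms
contribute at most
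\[HM\,w_0(x,y)\cdot4\Delta\sum_{k\geq L}\psi(k)\leq\tfrac14Mw_0(x,y).\]
\end{itemize}
Thus $M\leq\max(\sqrt2\,e^{V_0(L')},\frac12M+6HL\Delta)$. Since $S$ is finite,
so is $M$, and the lemma follows.
\end{proof}

\subsubsection{The integers}

For a permutation of a finite interval $I\subset\Z$, we again call $b$ a cut if
no jump has exactly one endpoint at most $b$. The proof of the following lemma
is the re-sorting argument of \cite{FWY}, with Theorem \ref{thm:exist} supplying
the locality of jumps.

\begin{lemma}\label{lem:common}
In case (a) of Theorem \ref{thm:concave}, there are numbers $\eps_k\in[0,1]$
with $\eps_k\to0$ such that, for every finite interval $I$ and all $x,x+k\in I$,
\[P_I^{\otimes2}\big(\text{no }b\in[x,x+k)\text{ is a cut of both samples}\big)
\leq\eps_k.\]
Moreover, there is an $r$ for which every finite interval of $\Z$ is
$r$-screened.
\end{lemma}
\begin{proof}
Fix an integer $\ell\geq1$. For $k\geq2\ell$, choose $m=\lfloor k/(2\ell)\rfloor$
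ranks $b_1,\ldots,b_m$ in $[x,x+k)$, spaced $2\ell$ apart. Call $b_j$
\emph{local} if, in both samples, every jump across $b_j$ has both endpoints in
the window $(b_j-\ell,b_j+\ell]$. By Theorem \ref{thm:exist}, this fails with
probability at most
\[\tau_\ell=4\sqrt2\sum_{t>\ell}t\,w(0,t).\]
By Markov's inequality, fewer than $m/2$ of the $b_j$ are local with probability
at most $2\tau_\ell$.

Let $E$ be the event that at least $m/2$ of the $b_j$ are local, but none is a
common cut. Given a pair in $E$ and a local $b_j$, modify each sample by
matching the starting points of its jumps across $b_j$ to their end points in
increasing order. Equally many of these jumps go in each direction, so $b_j$
becomes a common cut. Only jumps inside its window have changed, so it is the
only common cut among $b_1,\ldots,b_m$. The new pair therefore determines $j$,
and has at most $((2\ell)!)^2$ preimages. Its weight differs from the old one by
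a factor bounded in terms of $\ell$. Hence
$\frac m2P_I^{\otimes2}(E)\leq C_\ell$, where $C_\ell$ depends only on $\ell$
and $V$. The probability in the lemma is thus at most $2\tau_\ell+2C_\ell/m$.
Letting $k\to\infty$ and then $\ell\to\infty$ proves the first claim.

A common cut between $x$ and $y$ rules out $x\leftrightarrow y$. So Lemma
\ref{lem:two} gives $G_I(x,y)\leq(2\eps_{|x-y|})^{1/2}$ for all intervals $I$,
with $\eps_0=1$. For an interval $S$, take the intervals
$T_x=S\cap[x-r,x+r]$. Grouping the terms of \eqref{eq:K} by $j=r-|u-x|$,
\[
\sum_{v\in S\setminus T_x}K_{T_x}(x,v)
\leq4\sum_{j=0}^r(2\eps_{r-j})^{1/2}\sum_{t>j}w(0,t).
\]
Since $\sum_{t\geq1}t\,w(0,t)<\infty$, this tends to 0 as $r\to\infty$ by
dominated convergence.
\end{proof}

\subsubsection{The Poisson process}

Here the large gaps of $X$ provide the cuts. For $a\in\R$, let
$\chi(a)=\sum w(u,v)$, where the sum is over $u,v\in X$ with $u<a<v$.

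\begin{lemma}\label{lem:poisson}
In case (b) of Theorem \ref{thm:concave}, there is a constant $C$ such that
almost surely, for all large integers $R$, the set $S_R=X\cap[-R,R]$ has at most
$\log R$ points in any closed unit interval and is $r$-screened for some
$r\leq(\log R)^C$. Moreover, $\liminf_{a\to\pm\infty}\chi(a)=0$ along the
integers, almost surely.
\end{lemma}
\begin{proof}
Both \eqref{eq:power} and \eqref{eq:log} satisfy
$e^{-V_0(t)}\leq C(1+t)^{-2-\delta}$ for some $\delta>0$. The conditional mean
of $\chi(0)$, given that $X\cap[-h,h]$ is empty, therefore tends to 0 as
$h\to\infty$. So $\P[\chi(0)\leq\eps]>0$ for every $\eps>0$, and the last claim
follows from ergodicity. The bound on the number of points follows from the
Poisson tail bound and the Borel--Cantelli lemma.

Set $\ell=\lceil(\log R)^{3/\delta}\rceil$. Uniformly in $a$, the pairs
$u<a<v$ in $S_R$ with $v-u>\ell$ have total weight at most
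$C(\log R)^2\ell^{-\delta}=o(1)$. Call $a\in2\ell\Z$ \emph{weak} if the pairs
$u<a<v$ in $X$ with $v-u\leq\ell$ have total weight at most $1/30$. These events
are independent for different $a$, and each has probability at least
$\P[\chi(0)\leq1/30]>0$. By a union bound and the Borel--Cantelli lemma, for all
large $R$ there is no run of $\lceil(\log R)^2\rceil$ consecutive points of
$2\ell\Z\cap[-2R,2R]$ that are not weak.

Each $x\in S_R$ thus lies between two weak points, both within distance
$r=2\ell\lceil(\log R)^2\rceil$ of $x$. Let $T_x$ consist of the points of $S_R$
between them. Almost surely $X\cap\Z=\varnothing$, so every pair $u\in T_x$,
$v\in S_R\setminus T_x$ is separated by one of these two points. Since
$G_{T_x}\leq\sqrt2$, we get for large $R$
\[
\sum_{v\in S_R\setminus T_x}K_{T_x}(x,v)\leq2\sqrt2\Big(\frac1{30}+o(1)\Big)
\leq\frac18.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:concave}}

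\begin{proof}
Let $S_R=X\cap[-R,R]^d$ for integers $R$. We first show that
\begin{equation}\label{eq:goal}
\lim_{R\to\infty}\delta_{S_R}(x)=0\quad\text{for every }x\in X.
\end{equation}

In case (a), Lemma \ref{lem:common} gives an $r$ that does not depend on $R$.
Since $\psi$ is summable and $V_0$ is concave and sublinear, there are $L,L'$
satisfying \eqref{eq:scales} with $\Delta=2$. By Lemma \ref{lem:iterate},
$M(S_R)$ is bounded. So is $\Psi(S_R)$, and \eqref{eq:goal} follows.

In case (b), we apply Lemma \ref{lem:iterate} with $\Delta=\log R$ and $r$ as in
Lemma \ref{lem:poisson}. Then $\Psi(S_R)\leq C\log R$. For both families,
\eqref{eq:scales} holds with $L$ and $L'$ bounded by a fixed power of $\log R$.
Almost surely $\#(X\cap[-t,t])=O(t)$, so for large $R$,
\begin{align*}
M(S_R)&\leq e^{(\log R)^C}, &
\sum_{v\in X\setminus S_R}\psi(|v-x|)&\leq e^{-cR^p}
&&\text{for \eqref{eq:power}},\\
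M(S_R)&\leq(\log R)^C, &
\sum_{v\in X\setminus S_R}\psi(|v-x|)&\leq CR^{1-\beta}
&&\text{for \eqref{eq:log}},
\end{align*}
with constants $C,c>0$. Either line gives \eqref{eq:goal}.

In case (c), we have $w=w_0$. Let $s=\sum_{v\neq0}\psi(|v|)<1/2$, and apply
\eqref{eq:SL} with $T=\{x\}$, for which $K_T(x,v)=w(x,v)$. Separating the term
$v=y$ and using \eqref{eq:triangle} for the others, we get
$G_S(x,y)\leq(1+2sM(S))\,w(x,y)$ for $x\neq y$. Hence $M(S)\leq1/(1-2s)$ for all
$S$. As $\psi$ is non-increasing and summable over $\Z^d$, $\Psi(S)$ is bounded
as well, and \eqref{eq:goal} follows.

Since $e^{-V_0}\leq\psi$, Theorem \ref{thm:exist} applies in all three cases.
Let $\mu$ be the Gibbs measure obtained as the limit of $P_{S_R}$ along some
subsequence, and fix $\eta\in\Omega$. We claim that
$\gamma_\Lambda(E\mid\eta)\to\mu(E)$ for every cylinder $E$, and argue by
induction on the number of prescribed jumps. The claim is trivial when there are
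none. Suppose it holds for $E$, and let $E'=E\cap\{x\to y\}$ prescribe one more
jump. If $\mu(E)=0$, the claim for $E'$ is immediate. Otherwise, fix a large $R$
in the subsequence. For all large $\Lambda$, both
$\Lambda\cap\eta^{-1}(\Lambda)$ and $\Lambda\cap\eta(\Lambda)$ contain $S_R$.
Lemma \ref{lem:compare} then gives
\[
\limsup_{\Lambda\uparrow X}
\left|\frac{\gamma_\Lambda(E'\mid\eta)}{\gamma_\Lambda(E\mid\eta)}
-\frac{P_{S_R}(E')}{P_{S_R}(E)}\right|
\leq\frac{C\,\delta_{S_R}(x)}{P_{S_R}(E)^2}.
\]
Letting $R\to\infty$ along the subsequence and using \eqref{eq:goal} completes
the induction.

The values of $(\sigma,\sigma^{-1})$ on a finite set partition $\Omega$ into
countably many cylinders. By Scheff\'e's lemma,
$\gamma_\Lambda(E\mid\eta)\to\mu(E)$ for every local event $E$, which gives weak
convergence. If $\mu'$ is any Gibbs measure, then
$\mu'(E)=\int\gamma_\Lambda(E\mid\eta)\,\mu'(d\eta)\to\mu(E)$ by dominated
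convergence. So $\mu'=\mu$.

It remains to show, in cases (a) and (b), that the cuts are almost surely
unbounded above and below, since this implies flow 0 and finite cycles. In case
(a), the event that $[x,x+k)$ contains a cut is closed. By Lemma
\ref{lem:common}, it has $\mu$-probability at least $1-\eps_k$ for every $x$. In
case (b), Theorem \ref{thm:exist} shows that some jump passes over $a\in\Z$ with
$\mu$-probability at most $2\sqrt2\,\chi(a)$. By Lemma \ref{lem:poisson}, this
bound is arbitrarily small at suitable points of any half-line. In both cases,
every half-line almost surely contains a cut.
\end{proof}

\end{document}
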